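\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{The octonionic Monge--Amp\`ere operator as a quadratic form in the
gradient, and valuations on convex sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\OO{\mathbb{O}}
\def\eps{\varepsilon}
\def\Ome{\Omega}
\def\pt{\partial}
\def\ch{\mathcal{H}}
\def\ck{\mathcal{K}}
\def\WW{W^{1,2}_{loc}}
\def\qed{\ Q.E.D.}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Short proofs are given of Alesker's theorems on the octonionic plane
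$\OO^2\simeq\RR^{16}$: the existence and continuity of the Monge--Amp\`ere
measure, the B{\l}ocki type formula, and the construction of continuous
valuations, including the $Spin(9)$-invariant pseudo-volume. The measure is
defined by one explicit integral which involves only the gradient of the
function. The integral comes from the identity $|ab|=|a||b|$. Its continuity
follows from an estimate for the ordinary Laplacian, and the valuation
property holds pointwise under the integral sign.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An overview}

Alesker \cite{alesker} introduced plurisubharmonic functions of two
octonionic variables, attached a Monge--Amp\`ere measure to the continuous
ones, and used it to construct valuations on convex sets. The purpose of this
article is to give a simpler proof of his three main results (Theorems 0.1.3,
0.1.5 and 0.1.8 of the arXiv version). No statement of \cite{alesker} is used
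in the proofs.

Let $e_0=1,e_1,\dots,e_7$ be the standard basis of the octonions $\OO$. Write
a point of $\OO^2$ as $q=(q_1,q_2)$ with $q_i=\sum_p x_i^pe_p$, and let
$\Ome\subset\OO^2$ be open. The \emph{octonionic Hessian} $\pt^2u$ of a real
function $u\in C^2(\Ome)$ is the hermitian $2\times2$ matrix with entries
\begin{equation}\label{E:hess}
\frac{\pt^2u}{\pt\bar q_i\pt q_j}
=\sum_{p,r=0}^7\frac{\pt^2u}{\pt x_i^p\pt x_j^r}\,e_p\bar e_r .
\end{equation}
The determinant of a hermitian matrix is $\det A=A_{11}A_{22}-|A_{12}|^2$. Its
polarization is denoted by $\det(A,B)$. The \emph{octonionic lines} are the
real $8$-dimensional subspaces
\[
L_a=\{(x,ax)\mid x\in\OO\}\quad(a\in\OO),\qquad
L_\infty=\{(0,x)\mid x\in\OO\}.
\]

\begin{definition}
An upper semi-continuous function $\Ome\to\RR\cup\{-\infty\}$ is
\emph{plurisubharmonic} if it is subharmonic along each translate of each
octonionic line. These functions form the class $P(\Ome)$.
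\end{definition}

We state the first two theorems in their mixed forms, which are the strongest
forms in \cite{alesker}.

\begin{theorem}[Alesker]\label{T:cln}
There is exactly one way to assign to $f,g\in P(\Ome)\cap C(\Ome)$ a
non-negative Radon measure $\det(\pt^2f,\pt^2g)$ on $\Ome$ so that:

(i) for $f,g\in C^2(\Ome)$ its density is the pointwise mixed determinant;

(ii) if $f_n,g_n\in P(\Ome)\cap C(\Ome)$ tend locally uniformly to $f,g$, then
$\det(\pt^2f_n,\pt^2g_n)\to\det(\pt^2f,\pt^2g)$ weakly.

The measure $\det(\pt^2f):=\det(\pt^2f,\pt^2f)$ is likewise determined by the
case $f=g$, $f_n=g_n$ of (i) and (ii).
\end{theorem}

\begin{theorem}[Alesker]\label{T:blocki}
Let $u,v\in P(\Ome)\cap C(\Ome)$, and put $w=\max\{u,v\}$, $m=\min\{u,v\}$.
Then
\begin{equation}\label{E:bl1}
\det(\pt^2w)=\det(\pt^2w,\pt^2(u+v))-\det(\pt^2u,\pt^2v).
\end{equation}
If $m\in P(\Ome)$, then also
\begin{equation}\label{E:bl2}
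\det(\pt^2w)+\det(\pt^2m)=\det(\pt^2u)+\det(\pt^2v).
\end{equation}
\end{theorem}

\begin{remark}
The real and complex models of Theorem \ref{T:cln} are due to Aleksandrov
\cite{aleksandrov} and to Chern, Levine and Nirenberg \cite{cln}. The complex
model of Theorem \ref{T:blocki} is due to B{\l}ocki \cite{blocki-00}.
\end{remark}

Let $\ck(\OO^2)$ be the set of non-empty convex compact subsets of $\OO^2$,
with the Hausdorff metric. A function $\Phi$ on it is a \emph{valuation} if
$\Phi(K_1\cup K_2)+\Phi(K_1\cap K_2)=\Phi(K_1)+\Phi(K_2)$ whenever
$K_1\cup K_2$ is convex. The supporting functional
$h_K(q)=\max_{y\in K}\la q,y\ra$ is convex, hence continuous and
plurisubharmonic.

\begin{theorem}[Alesker]\label{T:val}
For every continuous compactly supported function $\psi$ on $\OO^2$, the map
\[
K\mapsto\int_{\OO^2}\psi\,\det(\pt^2h_K)
\]
is a continuous, translation invariant, $2$-homogeneous valuation. So is the
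octonionic pseudo-volume $P_\OO(K)=\int_D\det(\pt^2h_K)$, where $D$ is the
unit ball. Moreover $P_\OO$ is $Spin(9)$-invariant.
\end{theorem}

Our proof rests on the formula
\begin{equation}\label{E:main}
\int\phi\,\det(\pt^2u)=-\int\det\bigl(\nabla u\,(\nabla u)^*,\pt^2\phi\bigr)\,dq,
\qquad\phi\in C_0^\infty(\Ome),
\end{equation}
where the real gradient $\nabla u$ is viewed as a column in $\OO^2$. We verify
it for smooth $u$ and take it as the definition for all $u$ in the Sobolev
space $\WW(\Ome)$. Theorem \ref{T:cln} then reduces to the fact that locally
uniform convergence of continuous subharmonic functions implies convergence in
$\WW$. Theorem \ref{T:blocki} reduces to the fact that, almost everywhere,
$\nabla w,\nabla m$ are $\nabla u,\nabla v$ in some order.

Let us compare this with the earlier proofs. The argument of \cite{alesker}
has three stages. First, the symmetry of the trilinear form
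$\int f_0\det(\pt^2f_1,\pt^2f_2)\,dq$ is derived from the inversion of an
octonionic Radon transform and the $SL_2(\OO)$-equivariance of the Hessian.
Second, the measure is constructed as a limit by means of
Chern--Levine--Nirenberg estimates. Third, (\ref{E:bl1}) is proved by
smoothing the maximum and passing to the limit, following B{\l}ocki. The first
stage has since been shortened. Building on the work of Alesker and Gordon
\cite{alesker-gordon}, Wang \cite[Lemma 1.1]{wang} proved an integration by
parts formula directly, using weak associativity and a system of first order
equations satisfied by octonionic Hessians. This is the closest earlier work,
and for smooth $u$ one can obtain (\ref{E:main}) by applying his formula
repeatedly. The simplification offered here is twofold. The proof of
(\ref{E:main}) needs only $|ab|=|a||b|$ and the Leibniz rule. More
importantly, using (\ref{E:main}) as the definition replaces the second stage
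by one linear estimate and removes the third.

\begin{remark}
The idea of such a definition is borrowed from other settings. In $\CC^2$ it
is due to Bedford and Taylor \cite{bedford-taylor} and was developed by
B{\l}ocki \cite{blocki-04}. In $\RR^2$ it is Iwaniec's very weak Hessian
\cite{iwaniec}; see \cite{dinew-myga} for the real and complex $2$-Hessians.
That a quadratic form vanishing on matrices of rank one has a divergence
structure is classical in the theory of null Lagrangians \cite{bco}. The
vanishing of $\det(\xi\xi^*)$ for $\xi\in\OO^2$ appears in \cite{alesker} and
\cite{mwz}. Lemma \ref{L:energy} is a standard estimate of Caccioppoli type.
For convex functions, Knoerr \cite{knoerr} obtains valuations from all linear
combinations of minors of the real Hessian, using Fu's differential cycle.
\end{remark}

\subsection{Organization of the article}

Section \ref{S:alg} contains the two algebraic lemmas that we need. In Section
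\ref{S:psh} we establish (\ref{E:main}) and deduce Theorems \ref{T:cln} and
\ref{T:blocki}. Theorem \ref{T:val} is proved in Section \ref{S:val}.

\subsection{Notation list.}

$\bullet$ $\la\cdot,\cdot\ra$ is the Euclidean product on $\OO$ or $\OO^2$,
and $dq$ is the Lebesgue measure.

$\bullet$ $\ch_2(\OO)$ is the real vector space of hermitian $2\times2$
matrices.

$\bullet$ $E_1,\dots,E_{16}$ is the orthonormal basis of $\OO^2$ formed by the
vectors $(e_p,0)$ and $(0,e_p)$. Greek indices run from $1$ to $16$, and
$u_\alpha,u_{\alpha\beta},\dots$ are derivatives in these directions. Thus
$\nabla u=\sum u_\alpha E_\alpha$.

$\bullet$ $\Delta$ is the Laplacian of $\RR^{16}$, and $\Delta_L$ is the
Laplacian in the directions of a subspace $L$.

$\bullet$ $C_0^\infty(\Ome)$ is the space of smooth compactly supported
functions. Weak convergence of measures is tested on continuous compactly
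supported functions.

$\bullet$ $f^\eps$ is the convolution of $f$ with a smooth non-negative radial
kernel of integral $1$ supported in the ball of radius $\eps$. It is defined
near any given compact subset of $\Ome$ once $\eps$ is small.

\section{Octonionic linear algebra.}\label{S:alg}

\subsection{Matrices of rank one.}

We use the following standard properties of $\OO$ (see
\cite[Chapter 6]{harvey}):
\begin{equation}\label{E:oct}
|ab|=|a||b|,\qquad\overline{ab}=\bar b\bar a,\qquad
\la ab,c\ra=\la b,\bar ac\ra=\la a,c\bar b\ra .
\end{equation}
For $\xi,\eta\in\OO^2$ let $\xi\circ\eta\in\ch_2(\OO)$ be the matrix with
entries $\frac12(\xi_i\bar\eta_j+\eta_i\bar\xi_j)$. This product is
$\RR$-bilinear and symmetric, and $\xi\circ\xi=\xi\xi^*$. Formula
(\ref{E:hess}) reads
\begin{equation}\label{E:hess2}
\pt^2u=\sum u_{\alpha\beta}\,E_\alpha\circ E_\beta .
\end{equation}
Consider the real constants
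\[
R_{\alpha\beta\gamma\delta}=\det(E_\alpha\circ E_\beta,\,E_\gamma\circ E_\delta).
\]
They do not change if we swap $\alpha$ with $\beta$, or $\gamma$ with
$\delta$, or the first pair of indices with the second.

\begin{lemma}\label{L:cyclic}
$R_{\alpha\beta\gamma\delta}+R_{\alpha\gamma\beta\delta}
+R_{\alpha\delta\beta\gamma}=0$.
\end{lemma}
{\bf Proof.} The left side is a sum over the three ways of splitting four
indices into two pairs, so it is a totally symmetric tensor. Its value on
$(\xi,\xi,\xi,\xi)$ is
\[
3\det(\xi\circ\xi)=3\bigl(|\xi_1|^2|\xi_2|^2-|\xi_1\bar\xi_2|^2\bigr)=0 .
\]
A symmetric multilinear form that vanishes on the diagonal is zero. \qed

\subsection{Laplacians along octonionic lines.}

\begin{lemma}\label{L:lines}
Let $u$ be of class $C^2$. At a given point, let $\lambda_-$ and $\lambda_+$
be the minimum and the maximum of $\Delta_Lu$ over all octonionic lines $L$.
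Then
\[
\Delta u=\lambda_-+\lambda_+,\qquad\det(\pt^2u)=\lambda_-\lambda_+ .
\]
\end{lemma}
{\bf Proof.} Put $A=\pt^2u$. We have $A_{11}=\Delta_{L_0}u$ and
$A_{22}=\Delta_{L_\infty}u$, and we claim that
\[
(1+|a|^2)\,\Delta_{L_a}u=A_{11}+2\la A_{12},\bar a\ra+|a|^2A_{22}.
\]
Both sides are linear in the real Hessian of $u$. So we may assume that this
Hessian is the quadratic form $\la\xi,\cdot\ra^2$, and then $A=\xi\circ\xi$ by
(\ref{E:hess2}). The vectors $(e_p,ae_p)$ are an orthogonal basis of $L_a$,
and each has squared length $1+|a|^2$. By (\ref{E:oct}) the left side equals
\[
\sum_p\bigl(\la\xi_1,e_p\ra+\la\xi_2,ae_p\ra\bigr)^2=|\xi_1+\bar a\xi_2|^2
=|\xi_1|^2+2\la\xi_1\bar\xi_2,\bar a\ra+|a|^2|\xi_2|^2,
\]
as claimed. For fixed $|a|$, the extreme values of $\la A_{12},\bar a\ra$ are
$\pm|a||A_{12}|$. Hence $\lambda_\pm$ are the extreme values of
$A_{11}s^2+2|A_{12}|st+A_{22}t^2$ on the circle $s^2+t^2=1$. They are
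therefore the eigenvalues of a real symmetric matrix with trace
$A_{11}+A_{22}=\Delta u$ and determinant $\det A$. \qed

\begin{corollary}\label{C:pos}
If $u,v$ are plurisubharmonic and of class $C^2$, then $\Delta u\geq0$ and
$\det(\pt^2u,\pt^2v)\geq0$.
\end{corollary}
{\bf Proof.} All $\Delta_Lu$ and $\Delta_Lv$ are non-negative. So
$\Delta u\geq0$, and the matrices $A=\pt^2u$, $B=\pt^2v$ have non-negative
diagonal entries and determinants. Hence
\begin{align*}
\det(A,B)&=\tfrac12(A_{11}B_{22}+A_{22}B_{11})-\la A_{12},B_{12}\ra\\
&\geq\sqrt{A_{11}A_{22}B_{11}B_{22}}-|A_{12}||B_{12}|\geq0.
\end{align*}
\qed

\section{The Monge--Amp\`ere measure of a plurisubharmonic function.}\label{S:psh}

\subsection{The gradient formula.}

\begin{definition}\label{D:M}
For $u,v\in\WW(\Ome)$ let $M(u,v)$ be the distribution
\[
M(u,v)[\phi]=-\int_\Ome\det(\nabla u\circ\nabla v,\,\pt^2\phi)\,dq,
\qquad\phi\in C_0^\infty(\Ome).
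\]
\end{definition}

The map $M$ is symmetric and bilinear. By the Cauchy--Schwarz inequality it is
jointly continuous from $\WW\times\WW$ to distributions.

\begin{lemma}\label{L:formula}
If $u,v$ are smooth, then $M(u,v)=\det(\pt^2u,\pt^2v)$.
\end{lemma}
{\bf Proof.} By polarization we may take $u=v$. We sum over repeated indices.
Two integrations by parts give
\[
M(u,u)[\phi]=-\int R_{\alpha\beta\gamma\delta}\,u_\alpha u_\beta\,\phi_{\gamma\delta}\,dq
=-\int\phi\,R_{\alpha\beta\gamma\delta}\,(u_\alpha u_\beta)_{\gamma\delta}\,dq .
\]
Expanding the derivative and renaming indices, we get
\[
R_{\alpha\beta\gamma\delta}\,(u_\alpha u_\beta)_{\gamma\delta}
=2R_{\alpha\beta\gamma\delta}\,u_\alpha u_{\beta\gamma\delta}
+(R_{\alpha\gamma\beta\delta}+R_{\alpha\delta\beta\gamma})\,
u_{\alpha\beta}u_{\gamma\delta}.
\]
Since $u_{\beta\gamma\delta}$ is symmetric, the three summands of Lemma
\ref{L:cyclic} give the same sum against $u_\alpha u_{\beta\gamma\delta}$. So
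the first term on the right is zero. By the same lemma the second term is
$-R_{\alpha\beta\gamma\delta}u_{\alpha\beta}u_{\gamma\delta}$, which is
$-\det(\pt^2u)$ by (\ref{E:hess2}). \qed

\subsection{The Aleksandrov and Chern--Levine--Nirenberg type theorem.}

A continuous function is plurisubharmonic exactly when it satisfies the
sub-mean value inequality on balls in translates of octonionic lines. So the
class of such functions is stable under sums, maxima, locally uniform limits,
and the convolutions $f\mapsto f^\eps$.

\begin{lemma}\label{L:energy}
The class $P(\Ome)\cap C(\Ome)$ is contained in $\WW(\Ome)$. In this class,
locally uniform convergence implies convergence in $\WW(\Ome)$.
\end{lemma}
{\bf Proof.} Fix $0\leq\chi\in C_0^\infty(\Ome)$, and let $\|\cdot\|$ be the
supremum norm on $\supp\chi$. Let $u,v$ be smooth and plurisubharmonic near
$\supp\chi$, and put $h=u-v$. Since $\Delta u,\Delta v\geq0$, on $\supp\chi$
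we have
\[
|\nabla h|^2=\tfrac12\Delta(h^2)-h\Delta h
\leq\tfrac12\Delta(h^2)+\|h\|\,\Delta(u+v).
\]
Multiply by $\chi$, integrate, and move $\Delta$ onto $\chi$. This gives
\begin{equation}\label{E:energy}
\int\chi\,|\nabla u-\nabla v|^2dq
\leq2\,\|u-v\|\,(\|u\|+\|v\|)\int|\Delta\chi|\,dq .
\end{equation}
Now let $f,g\in P(\Ome)\cap C(\Ome)$. Applied to $f^\eps,f^{\eps'}$,
inequality (\ref{E:energy}) shows that $\nabla f^\eps$ is a Cauchy family in
$L^2_{loc}$ as $\eps\to0$. Hence $f\in\WW$ and $f^\eps\to f$ in $\WW$.
Applying (\ref{E:energy}) to $f^\eps,g^\eps$ and letting $\eps\to0$, we see
that it holds for $f,g$. This gives the second assertion. \qed

\medskip
{\bf Proof of Theorem \ref{T:cln}.} Define $\det(\pt^2f,\pt^2g):=M(f,g)$,
which makes sense by Lemma \ref{L:energy}. By Lemma \ref{L:formula} and the
continuity of $M$,
\begin{equation}\label{E:limit}
M(f,g)=\lim_{\eps\to0}\det(\pt^2f^\eps,\pt^2g^\eps)
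\end{equation}
in the sense of distributions. By Corollary \ref{C:pos} this distribution is
non-negative, so it is a non-negative Radon measure. If $f,g\in C^2$, then the
convolutions converge in $C^2_{loc}$, and (\ref{E:limit}) gives (i).

In (ii), Lemma \ref{L:energy} shows that $\mu_n=M(f_n,g_n)$ tends to
$\mu=M(f,g)$ in the sense of distributions. For non-negative measures this
implies weak convergence. Indeed, let $\psi$ be continuous with compact
support, and fix $0\leq\chi\in C_0^\infty(\Ome)$ equal to $1$ near
$\supp\psi$. For each $\eta>0$ there is $\phi\in C_0^\infty(\Ome)$ with
$|\psi-\phi|\leq\eta\chi$. Hence
$\limsup|\mu_n[\psi]-\mu[\psi]|\leq2\eta\,\mu[\chi]$.

Uniqueness, in both the mixed and the unmixed case, holds because (i) and (ii)
prescribe the measure as the limit along smooth plurisubharmonic
approximations. Locally these are provided by the convolutions; for
approximations on all of $\Ome$ see the next remark. \qed

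\begin{remark}
In \cite{alesker} only convolutions are used, so uniqueness is understood
locally. To have it on one fixed $\Ome$, one needs smooth approximations
defined on the whole of $\Ome$. They are given by Richberg's gluing
\cite{richberg}, which we recall for completeness. It is not used elsewhere.

Fix $\eps>0$ and put $F=f+\eps|q|^2$. Take a locally finite family of open
balls $B_k\Subset\Ome$ and functions $\chi_k\in C_0^\infty(B_k)$,
$0\leq\chi_k\leq1$, such that the sets $\{\chi_k=1\}$ cover $\Ome$. Choose
$0<\eta_k<\eps$ so that $\eps|q|^2+4\eta_k\chi_k$ is convex, and a convolution
$f_k$ of $f$ with $|f_k-f|<\eta_k$ on $B_k$. Then
$g_k=f_k+\eps|q|^2+\eta_k(4\chi_k-2)$ is smooth and plurisubharmonic on $B_k$.
For $|t_k|\leq\eta_k$, the function $g_k+t_k$ is less than $F$ where
$\chi_k=0$, greater than $F$ where $\chi_k=1$, and less than $F+4\eps$
throughout $B_k$. Let $G(q)$ be the average of
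$\max\{g_k(q)+t_k\mid B_k\ni q\}$ over independent variables $t_k$ with smooth
probability densities supported in $[-\eta_k,\eta_k]$. Near a point $q_0$,
only the finitely many $k$ with $q_0\in\supp\chi_k$ can attain the maximum. So
near $q_0$ the function $G$ is an average of maxima of plurisubharmonic
functions, and also a smooth function of these $g_k$. Thus
$G\in P(\Ome)\cap C^\infty(\Ome)$ and $F\leq G\leq F+4\eps$, so $G\to f$
locally uniformly as $\eps\to0$.
\end{remark}

\subsection{The B{\l}ocki type theorem.}

{\bf Proof of Theorem \ref{T:blocki}.} We use the following standard fact
\cite[Lemma 7.6]{gt}: if $h\in\WW$, then $h^+=\max\{h,0\}\in\WW$ and
$\nabla h^+=\mathbf{1}_{\{h>0\}}\nabla h$ almost everywhere. Since
$w=v+(u-v)^+$ and $m=u-(u-v)^+$, at almost every point the pair
$(\nabla w,\nabla m)$ equals $(\nabla u,\nabla v)$ or $(\nabla v,\nabla u)$.
Hence, almost everywhere,
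\begin{gather*}
\nabla(w-u)\circ\nabla(w-v)=0,\\
\nabla w\circ\nabla w+\nabla m\circ\nabla m
=\nabla u\circ\nabla u+\nabla v\circ\nabla v .
\end{gather*}
By Definition \ref{D:M} we obtain
\[
M(w-u,w-v)=0,\qquad M(w,w)+M(m,m)=M(u,u)+M(v,v).
\]
The first identity, expanded by bilinearity, is (\ref{E:bl1}). The second is
(\ref{E:bl2}). \qed

\begin{remark}
The last two identities hold for arbitrary $u,v\in\WW(\Ome)$.
Plurisubharmonicity serves only to make the terms non-negative measures.
\end{remark}

\section{Valuations on convex subsets of $\OO^2$.}\label{S:val}

For $K\in\ck(\OO^2)$ write $\mu_K=\det(\pt^2h_K)=M(h_K,h_K)$.

\subsection{Valuations with a continuous weight.}

{\bf Proof of the first assertion of Theorem \ref{T:val}.} Hausdorff
convergence of convex sets is equivalent to locally uniform convergence of
their supporting functionals. So continuity follows from Theorem
\ref{T:cln}(ii). A translation of $K$ adds a linear function to $h_K$, and by
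(\ref{E:limit}) this does not change $\mu_K$. Since $h_{tK}=th_K$ for $t>0$,
we have $\mu_{tK}=t^2\mu_K$.

Suppose that $K_1\cup K_2$ is convex. Then
\[
h_{K_1\cup K_2}=\max\{h_{K_1},h_{K_2}\},\qquad
h_{K_1\cap K_2}=\min\{h_{K_1},h_{K_2}\}.
\]
Only the inequality $\geq$ in the second formula needs a proof. Let
$y_i\in K_i$ maximize $\la q,\cdot\ra$ on $K_i$. The segment $[y_1,y_2]$ is
connected and is covered by the closed sets $K_1,K_2$. So it contains a point
$y\in K_1\cap K_2$, and $\la q,y\ra\geq\min_i\la q,y_i\ra$. Now (\ref{E:bl2})
gives $\mu_{K_1\cup K_2}+\mu_{K_1\cap K_2}=\mu_{K_1}+\mu_{K_2}$. \qed

\subsection{The octonionic pseudo-volume.}

We recall how $Spin(9)$ acts on $\OO^2$ (see \cite[Chapter 14]{harvey}). For
$z=(r,b)\in\RR\oplus\OO$ put
\[
I_z(x,y)=(rx+\bar by,\ bx-ry).
\]
By (\ref{E:oct}), the operator $I_z$ is symmetric and $I_z^2=|z|^2\,Id$. The
group $Spin(9)$ is generated by the products $I_zI_{z'}$ with $|z|=|z'|=1$.

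This group consists of isometries that permute the octonionic lines. Indeed,
for $|z|=1$ the fixed space of $I_z$ is $L_{b/(1+r)}$ (or $L_\infty$ if
$r=-1$), and every line arises in this way. The relation
$I_zI_{z'}I_z=I_{2\la z,z'\ra z-z'}$ shows that the isometry $I_z$ permutes
these fixed spaces.

\medskip
{\bf End of the proof of Theorem \ref{T:val}.} The gradient of $h_K$ is
homogeneous of degree $0$. So a change of variables in Definition \ref{D:M}
gives $\mu_K[\phi(\cdot/t)]=t^{14}\mu_K[\phi]$ for $t>0$. Therefore
$\mu_K(tD)=t^{14}\mu_K(D)$, and
\[
\int(1-|q|)^+\,d\mu_K=\int_0^1\mu_K(tD)\,dt=\tfrac1{15}P_\OO(K).
\]
Thus $P_\OO$ is the valuation with the continuous weight $\psi=15(1-|q|)^+$.

Let $T\in Spin(9)$. For smooth $u$ we have
$\Delta_L(u\circ T)=(\Delta_{TL}u)\circ T$, where $\circ$ now denotes
composition of maps. Lemma \ref{L:lines} gives
$\det(\pt^2(u\circ T))=\det(\pt^2u)\circ T$. Since the convolution kernel is
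radial, $h_{TK}^\eps=h_K^\eps\circ T^{-1}$. By (\ref{E:limit}), $\mu_{TK}$ is
the image of $\mu_K$ under $T$. As $TD=D$, we get $P_\OO(TK)=P_\OO(K)$. \qed

\begin{remark}
One also sees at once that $P_\OO$ is not a multiple of the second intrinsic
volume $V_2$. If $K$ is the unit ball of $L_0$, then $V_2(K)>0$. But $h_K$
depends only on $q_1$, so $P_\OO(K)=0$ by (\ref{E:limit}). On the other hand
$h_D=|q|$ satisfies $\Delta_Lh_D\geq7/|q|$ away from the origin for every line
$L$. Hence $P_\OO(D)>0$ by Lemma \ref{L:lines}.
\end{remark}

\end{document}
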